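\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}

\begin{document}
\title{The directed P\'osa--Seymour problem up to boundedly many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treglown asked whether minimum semidegree $kn/(k+1)$ forces the $k$th power of a Hamilton cycle in a digraph on $n$ vertices. We show that, for every $k$, this holds asymptotically up to a bounded number of missing edges. In fact a condition on the total degree suffices: a digraph with minimum degree at least $(2k/(k+1)+\eta)n$ can be partitioned into $O_{k,\eta}(1)$ $k$th powers of directed paths. The constant $2k/(k+1)$ is best possible. As consequences, we find the asymptotic semidegree threshold that forces perfect packings with $k$th powers of paths of all lengths, and we reduce the asymptotic form of Treglown's question to a connecting lemma. The core of the paper is an exact fractional theorem. Its proof combines a fixed point argument, the Motzkin--Straus quadratic form and the classification of root lattices.
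\end{abstract}
\maketitle
\begin{center}MSC2020: 05C35, 05C20, 05C70.\end{center}

\section{Introduction}
\subsection{Perfect packings and powers of Hamilton cycles}
A \emph{perfect $H$-packing} in a (di)graph $G$ is a partition of $V(G)$ into sets that each span a copy of $H$. Hajnal and Szemer\'edi~\cite{hs} proved that minimum degree $(1-1/r)n$ forces a perfect $K_r$-packing in a graph whose order $n$ is a multiple of $r$. P\'osa and Seymour conjectured that the same condition forces the $(r-1)$th power of a Hamilton cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss} proved this for large $n$.

Our digraphs have no loops, and have at most one edge in each direction between two vertices. We write $\delta^0(G)$ for the least in- or outdegree in $G$, and $\delta(G)$ for the least value of $d^+(u)+d^-(u)$. A \emph{$k$-path} is a sequence $u_1\dots u_\ell$ of distinct vertices such that $u_iu_j$ is an edge whenever $0<j-i\le k$. The $k$th power of a directed cycle is defined in the same way, with cyclic indices.

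The directed packing problem is well understood. Treglown~\cite{treg} proved that $\delta^0(G)\ge(1-1/r)n$ forces a perfect $T$-packing for each tournament $T$ on $r$ vertices, provided that $n$ is a large multiple of $r$. Conditions on the total degree were obtained in~\cite{cdkm,cdmt}, and the conjecture from~\cite{treg} on transitive tournaments was proved by Chang, Wei and Yan~\cite{cwy}. Much less is known about the directed P\'osa--Seymour problem, which was raised in~\cite{note} and stated in the following form in~\cite{dhlmpt}.

\begin{ques}\label{ques}
Does every digraph $G$ on $n$ vertices with $\delta^0(G)\ge kn/(k+1)$ contain the $k$th power of a Hamilton cycle?
\end{ques}

For $k=1$ this is a theorem of Ghouila-Houri. DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{dhlmpt} showed that $\delta(G)\ge(8/5+o(1))n$ forces the square of a Hamilton cycle. Wang, Wei and Yan~\cite{wwy} made this exact, and they record Question~\ref{ques} as open already for $k=2$. For general $k$, the result closest to ours is the almost covering lemma of~\cite{dhlmpt}, which rests on~\cite{cdmt}: if $\delta(G)\ge(2(k+1)/(k+2)+o(1))n$, then boundedly many disjoint $k$-paths cover almost all vertices.

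One reason for the difficulty is the following. In a graph, a blow-up of $K_{k+1}$ contains a long $k$th power of a path, so the Hajnal--Szemer\'edi theorem supplies an almost perfect cover by such paths. A blow-up of a transitive tournament contains no long $k$-path at all. So the directed packing theorems give no such cover at the conjectured threshold.

\subsection{Main results}
We solve the covering problem at the conjectured threshold for all $k$, using only the total degree.

\begin{thm}\label{main}
For all $k\in\mathbb N$ and $\eta>0$ there is a constant $C$ such that every digraph $G$ on $n$ vertices with
\[\delta(G)\ge\Big(\frac{2k}{k+1}+\eta\Big)n\]
can be partitioned into at most $C$ $k$-paths. In particular, adding at most $C\binom{k+1}2$ edges to $G$ creates the $k$th power of a Hamilton cycle.
\end{thm}

The constant $2k/(k+1)$ cannot be lowered, even under the corresponding semidegree condition. Indeed, delete from a complete digraph all edges inside a set of $(1/(k+1)+\eta)n$ vertices. Every partition of the resulting digraph into $k$-paths has at least $\eta n$ parts. Moreover, the extra edges in Theorem~\ref{main} can be necessary: there are digraphs with $\delta(G)=(2(k+2)/(k+3)-o(1))n$ and no $k$th power of a Hamilton cycle~\cite{dhlmpt}.

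The transitive tournament on $k+1$ vertices is a $k$-path. Our next result shows that longer $k$-paths can be packed at asymptotically the same semidegree. The example above shows that it is asymptotically sharp whenever $k+1$ divides $\ell$.

\begin{cor}\label{pack}
Let $k,\ell\in\mathbb N$ and $\eta>0$, and let $H$ be the $k$-path on $\ell$ vertices. If $n$ is a sufficiently large multiple of $\ell$, then every digraph $G$ on $n$ vertices with $\delta^0(G)\ge(k/(k+1)+\eta)n$ has a perfect $H$-packing.
\end{cor}

Call a digraph on $n$ vertices \emph{$(k,L,\mu)$-linked} if the following holds for any two disjoint $k$-paths $P,P'$ on $k$ vertices and any set $U$ of at most $\mu n$ vertices: some $k$-path starts with $P$, ends with $P'$, and has at most $L$ other vertices, none of them in $U$.

\begin{thm}\label{linked}
Let $k,L\in\mathbb N$ and $\eta,\mu>0$, and let $n$ be sufficiently large. Every $(k,L,\mu)$-linked digraph $G$ on $n$ vertices with $\delta^0(G)\ge(k/(k+1)+\eta)n$ contains the $k$th power of a Hamilton cycle.
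\end{thm}

We do not prove that the semidegree condition implies linkedness, so we do not answer Question~\ref{ques} in full. Theorem~\ref{linked} shows that this implication is all that is missing for an asymptotic answer.

These results follow from a fractional theorem with no error term. An \emph{$r$-walk} is a periodic two-way infinite sequence $(u_i)$ of vertices such that $u_iu_j$ is an edge whenever $0<j-i<r$. Thus any $r$ consecutive terms form a transitive tournament.

\begin{thm}\label{frac}
Every digraph $G$ on $n$ vertices with $\delta(G)\ge2(1-1/r)n$ has a probability distribution on $r$-walks under which each vertex has expected frequency $1/n$.
\end{thm}

\section{Overview of the proofs and organisation of the paper}
\subsection{Outline of the proof of Theorem~\ref{frac}}
We prove a weighted version and consider a smallest counterexample. The missing edges define a symmetric matrix $M$. By duality, some linear function separates the given weights from all $r$-walks. A fixed point argument, in the spirit of Lemke~\cite{lemke} and Scarf~\cite{scarf}, turns this function into a domination condition. It follows that $M$ becomes positive definite after one vertex is deleted. It then suffices to find a mixture of $r$-walks that dominates all other vertices.

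We look for this mixture near the maximiser of the Motzkin--Straus form~\cite{ms}. Such maximisers were used for Tur\'an problems in digraphs by Brown, Erd\H os and Simonovits~\cite{bes} and by Sidorenko~\cite{sid}. As in the theory of graphs with least eigenvalue at least $-2$~\cite{cgss,dc}, root lattices determine their structure. In our setting the pairs joined by a single edge form line graphs of trees and odd cycles. Usually such a structure has room to spare, and it can be cut into small pieces that can be traversed however their edges are oriented. The simplest of these pieces are the tiles of~\cite{cdmt}. The remaining, extremal, structures need longer walks.

\subsection{Organisation of the paper}
Section~\ref{prelim} contains notation and basic constructions. In Section~\ref{derive} we state the weighted theorem and deduce the results above from it. Section~\ref{reduce} treats minimal counterexamples and Section~\ref{frames} describes the maximisers. The non-extremal and extremal cases are handled in Sections~\ref{nonex} and~\ref{ex}.

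\section{Notation and preliminaries}\label{prelim}
\subsection{Weightings}
A pair of distinct vertices is \emph{heavy}, \emph{light} or \emph{empty} if it spans two, one or no edges. The light pairs form the \emph{light graph}. Disjoint sets are \emph{fully joined} if all pairs between them are heavy. Put $M(u,u')=0,\frac12,1$ for heavy, light and empty pairs respectively, and put $M(u,u)=1$.

A \emph{weighting} is a function $w:V(G)\to\mathbb R_{\ge0}$. We write $w(A)=\sum_{u\in A}w(u)$ and $|w|=w(V(G))$. The weighting $w_A$ agrees with $w$ on $A$ and is zero elsewhere. We say that $w$ is \emph{feasible} if $Mw\le1$ on $\supp w$, and that $w$ \emph{dominates} $A$ if $Mw\ge1$ on $A$. Define
\[Q(w)=2|w|-w^{T}Mw,\qquad \val(A)=\max\{Q(w):\supp w\subseteq A\}.\]
A maximiser $w$ for $\val(A)$ dominates $A$ and satisfies $Mw=1$ on $\supp w$. Hence $|w|=\val(A)$.

The \emph{profile} of an $r$-walk assigns to each vertex $r$ times its frequency. A \emph{mixture} is a convex combination. For $r\ge2$, the $r$-walks correspond to closed walks in an auxiliary digraph on $(r-1)$-tuples, and closed walks decompose into cycles. So the mixtures of profiles form a polytope, generated by walks of period at most $|G|^{r-1}$. A weighting is \emph{$r$-good} if it is pointwise at most such a mixture. Clearly a mixture of $r$-good weightings is $r$-good. Every nonzero weighting of total weight at most $1$ is $1$-good.

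\subsection{Building walks}
\begin{lemma}\label{subst}
Let $A$ be fully joined to the rest of a digraph $H$. Let $w$ be a weighting such that $w_A$ is a multiple of a mixture of profiles of $j$-walks in $H[A]$. Obtain $H'$ by replacing $A$ with a set $A'$ of $j$ vertices, each fully joined to all other vertices. Suppose that some $r$-good weighting $w'$ of $H'$ agrees with $w$ outside $A'$ and has $w'(A')\ge w(A)$. Then $w$ is $r$-good.
\end{lemma}
\begin{proof}
Any $r$ consecutive terms of an $r$-walk in $H'$ are distinct, so at most $j$ of them lie in $A'$. Replacing the successive terms from $A'$ by the successive terms of a $j$-walk in $H[A]$ therefore gives an $r$-walk in $H$. Now average over both mixtures.
\end{proof}

Starting from a complete digraph and substituting repeatedly, we obtain the \emph{join rule}: if $A_1,\dots,A_t$ are pairwise fully joined and $w_i$ is $r_i$-good in $H[A_i]$, then $\sum w_i$ is $(\sum r_i)$-good.

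A \emph{small block} is a single vertex or a light pair. A \emph{big block} is either a transitive triangle of light pairs, or a set of three or four vertices with no empty pair whose light graph is a path. A union $B$ of pairwise fully joined blocks is \emph{$j$-admissible} if $|B|\ge j+1$, and $|B|\ge j+2$ when one of the blocks is big.

\begin{lemma}\label{blocks}
If $B$ is $j$-admissible, then $(j/|B|)\one_B$ is the profile of a $j$-walk. If $B$ is a random $j$-admissible set, then $u\mapsto j\,\mathbb P(u\in B)/\mathbb E|B|$ is $j$-good.
\end{lemma}
\begin{proof}
Each block can be ordered so that the edge of every light pair points forwards, by one place if the block is small and by at most two places if it is big. Up to symmetry and reversal of all edges, the only cases to check are $a\to b\to c\leftarrow d$ and $a\to b\leftarrow c\to d$. For these, use the orders $abdc$ and $acbd$. Concatenate the blocks and repeat periodically. Every missing edge then spans at least $j$ places. For the second statement, choose $B$ with probability proportional to $|B|\,\mathbb P(B)$.
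\end{proof}

We use freely that every tournament has a Hamilton path, and that every strong tournament on at least three vertices has a Hamilton cycle. Tournaments on $4$, $5$ and $6$ vertices have at most $2$, $5$ and $8$ cyclic triangles (see~\cite{moon}). This gives the following fact.

\begin{fact}\label{tourn}
A tournament on four vertices has two transitive triangles. A tournament on five or six vertices is covered by two transitive triangles.
\end{fact}

For five vertices, the complements of the transitive triangles form a graph with at least five edges, and such a graph has two disjoint edges. For six vertices, there are ten pairs of complementary triples.

\section{Deriving the main results from the weighted theorem}\label{derive}
\begin{thm}\label{weighted}
In any digraph, every feasible weighting of total weight $r\in\mathbb N$ is $r$-good.
\end{thm}

If $\delta(G)\ge2(1-1/r)n$ then the constant weighting $r/n$ is feasible. So Theorem~\ref{weighted} implies Theorem~\ref{frac}.

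In the rest of this section $r=k+1$. We use the degree form of the Diregularity lemma~\cite{as}, as stated in~\cite[Section 4]{dhlmpt}. Let $\eps\ll d\ll\eta$ and $\delta(G)\ge(2k/r+\eta)n$. The lemma gives clusters $V_1,\dots,V_t$ of a common size $m$ that cover all but $\eps n$ vertices, where $t$ is bounded but as large as we wish. It also gives a reduced digraph $R$ on the clusters with $\delta(R)\ge(2k/r+\eta/2)t$, whose edges are $\eps$-regular pairs of density at least $d$.

We will embed $k$-paths \emph{greedily} along an $r$-walk in $R$. We keep a candidate set for each of the next $k$ positions, and choose the current vertex to have at least a $d/2$ proportion of each of these sets in its outneighbourhood. By regularity this excludes at most $k\eps m$ vertices. So the process succeeds if each position starts with at least $\sigma m$ unused candidates, where $\eps\ll\sigma,d,1/k$.

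\begin{lemma}\label{almost}
For all $k,\eta,\gamma$ there is a constant $C$ such that, for large $n$, every digraph $G$ on $n$ vertices with $\delta(G)\ge(2k/r+\eta)n$ contains at most $C$ disjoint $k$-paths covering all but $\gamma n$ vertices.
\end{lemma}
\begin{proof}
Take $\eps\ll\gamma$. By Theorem~\ref{frac} and Carath\'eodory's theorem, the uniform distribution on $V(R)$ is the frequency vector of a mixture of at most $t$ $r$-walks of bounded period. Let $\lambda_j$ be the coefficient of the $j$th walk. Follow this walk greedily for $\lambda_j(1-\gamma/2)tm$ steps, rounded down to a whole number of periods. At least $\gamma m/2$ vertices of each cluster remain unused throughout.
\end{proof}

The next proof uses the Blow-up lemma in the following form (see~\cite{bktw}). Given $\Delta$ and $d$ there is an $\eps>0$ such that the following holds for every graph $F$ with $\Delta(F)\le\Delta$ and all $m$ that are large in terms of $|F|$. Replace the vertices of $F$ by sets of size $m$, and its edges by $(\eps,d)$-superregular pairs. Then the resulting graph contains every subgraph of the complete blow-up that has maximum degree at most $\Delta$.

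\begin{lemma}\label{absorb}
For all $k,\eta$ there are $\gamma,C>0$ such that, for large $n$, every digraph $G$ on $n$ vertices with $\delta(G)\ge(2k/r+\eta)n$ has a set $A$ of at most $\eta n/4$ vertices with the following property. For every set $U$ of at most $\gamma n$ other vertices, $G[A\cup U]$ can be partitioned into at most $C$ $k$-paths.
\end{lemma}
\begin{proof}
Take $\eps\ll\eps'\ll d\ll\eta,1/k$. The constant $\gamma$ is chosen last, and is small in terms of the bound on $t$.

\emph{Types.} For $u\in V(G)$, let $N_i(u)$ be the first of the sets
\[N^+(u)\cap N^-(u)\cap V_i,\qquad N^+(u)\cap V_i,\qquad N^-(u)\cap V_i\]
that has size at least $dm$, if there is one. Extend $R$ by a vertex $*$, joined to $V_i$ by both edges, by $*V_i$, by $V_i*$ or by no edge accordingly. The resulting digraph is the \emph{type} of $u$, and it satisfies the hypothesis of Theorem~\ref{frac}. So for each type we may fix an $r$-walk of bounded period through $*$.

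Write $u\sim u'$ if $u$ and $u'$ have the same type and $|N_i(u)\cap N_i(u')|\ge d^2m/4$ whenever these sets are defined. Among any $\lceil2/d\rceil$ subsets of $V_i$ of size $dm$, some two share at least $d^2m/4$ elements. By Ramsey's theorem, the graph $\sim$ has bounded independence number.

\emph{The set $A$.} Every weighting of $R$ of total weight $r$ that is close to constant is feasible. By Theorem~\ref{weighted}, there are $r$-walks $W_1,\dots,W_t$ in $R$ whose profiles are linearly independent. We give them bounded periods of length at least $2k+1$.

For each position in the period of each $W_j$, choose a random \emph{subcluster} of size $m_0$ in the corresponding cluster. Choose these disjointly, with $m_0/n$ a positive constant so small that they have total size at most $\eta n/4$. With high probability, any two subclusters over an edge of $R$ form an $\eps'$-regular pair of density at least $d/2$, since random subsets of linear size inherit regularity. Also, whenever $u\sim u'$ or $u=u'$, each set $N_i(u)\cap N_i(u')$ has at least $d^2m_0/8$ vertices in each subcluster of $V_i$.

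Delete $2k\eps'm_0$ vertices from each subcluster, so that subclusters at distance at most $k$ on the same $W_j$ form $(2\eps',d/4)$-superregular pairs in the forward direction. Let $A$ be the union of the subclusters.

\emph{Covering $U$.} By the Gallai--Milgram theorem, $U$ splits into boundedly many paths of the graph $\sim$. For each of them, follow the walk of its type and put its successive vertices at the successive occurrences of $*$. Any other position is within distance $k$ of at most two occurrences, and these are consecutive. So we can fill the other positions greedily from $A$, using one subcluster in each cluster. This takes $O(\gamma n)$ vertices.

By linear independence there are integers $n_j$, each within $O(\gamma n)$ of the original subcluster size, such that $n_j$ periods of $W_j$, summed over $j$, account for all but $O(1)$ of the remaining vertices of $A$ in each cluster. Set these $O(1)$ vertices aside as trivial $k$-paths. Then move $O(\gamma n)$ vertices between subclusters of the same cluster, so that all subclusters of $W_j$ have size $n_j$. We can choose each moved vertex to have large degree to the $2k$ subclusters next to its destination. So the pairs remain superregular, with slightly worse parameters. Each pair is needed in one direction only, and the Blow-up lemma gives a $k$-path that spans the subclusters of $W_j$.
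\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n$ is large. Remove the set $A$ given by Lemma~\ref{absorb}, apply Lemma~\ref{almost} to the rest, and take $U$ to be the set of uncovered vertices. If the paths are arranged cyclically, each junction lacks at most $\binom{k+1}2$ edges.
\end{proof}

Under the semidegree condition, any $k+1$ in- or outneighbourhoods have at least $2\eta n$ common vertices. So the two remaining deductions are standard applications of the absorbing method~\cite{rrs}.

\begin{proof}[Proof of Corollary~\ref{pack}]
Given vertices $u,u'$, build a $k$-path backwards, choosing its last $k$ vertices from $N^-(u)\cap N^-(u')$. Each step involves at most $k+1$ neighbourhoods. So there are $\Omega(n^{\ell-1})$ sets $S$ such that both $S\cup\{u\}$ and $S\cup\{u'\}$ span $H$. The lemma of Lo and Markstr\"om~\cite[Lemma 1.1]{lm} now gives a set $A$ of at most $\eta n/2$ vertices and a constant $\gamma>0$ such that $G[A\cup U]$ has a perfect $H$-packing whenever $|U|\le\gamma n$ and $\ell$ divides $|A\cup U|$. Apply Lemma~\ref{almost} to $G\setminus A$ with $\gamma/2$, cut the paths into copies of $H$, and absorb what is left.
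\end{proof}

\begin{proof}[Proof of Theorem~\ref{linked}]
Let $\xi\ll\eta,\mu,1/k,1/L$. An \emph{absorber} for $u$ is a $k$-path on $2k$ vertices whose first half lies in $N^-(u)$ and whose second half lies in $N^+(u)$. Each vertex has at least $(\eta n)^{2k}$ absorbers. Sample the $2k$-tuples independently with probability $\xi n^{1-2k}$, and discard the intersecting ones and those that are not $k$-paths. With positive probability we obtain at most $2\xi n$ disjoint $k$-paths, including at least $\xi^2n$ absorbers for each vertex. Use linkedness to join them into one $k$-path $P$.

Next choose a random set $S\subseteq V(G)\setminus V(P)$, taking each vertex with probability $\xi^2/4$. Any two disjoint $k$-paths on $k$ vertices have linearly many internally disjoint short connections avoiding $P$. With high probability, linearly many of these lie in $S$ for every such pair. By Lemma~\ref{almost}, boundedly many $k$-paths, each with at least $2k$ vertices, cover all but $\xi^2n/2$ of the vertices outside $V(P)\cup S$. Join these paths and $P$ cyclically through $S$. At most $\xi^2n$ vertices are left, and we insert them into distinct absorbers.
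\end{proof}

\section{Minimal counterexamples}\label{reduce}
From now on suppose that Theorem~\ref{weighted} is false. Let $G$ be a digraph with as few vertices as possible in which it fails for some $r$. Then $r\ge2$. Write $V=V(G)$.

\begin{lemma}\label{red}
There are a vertex $v$ and a strictly positive weighting $x$ such that the following hold, where $X=V\setminus\{v\}$.
\begin{itemize}
\item[(R1)] $M$ is positive definite on $X$, and $\val(X)<r$.
\item[(R2)] $|x|=r$, $Mx=1$ on $X$, and $(Mx)(v)\le1$.
\item[(R3)] No $r$-good weighting dominates $X$.
\item[(R4)] Every feasible weighting of total weight $r$ that dominates $X$ is strictly positive.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x_0$ be feasible, of total weight $r$, and not $r$-good. By minimality it is strictly positive, so $Mx_0\le1$ everywhere. Choose $h_0\in\mathbb R^V$ with $h_0\cdot w<h_0\cdot x_0$ for all profiles $w$ of $r$-walks.

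For a weighting $y$, let $T(y)$ be the set of vertices where $h_0-My$ is largest. Let $\mathcal S$ be the closed set of all $y$ with $\supp y\subseteq T(y)$. For $y\in\mathcal S$, choose $\lambda$ so that $h=h_0+\lambda\one$ satisfies $h\le My$, with equality on $T(y)$. Then
\begin{equation}\label{hx}
h\cdot x_0\le y^TMx_0\le|y|.
\end{equation}
Thus $\lambda\le|y|/r+O(1)$, and $y^TMy=y\cdot h\le|y|^2/r+O(|y|)$. Now $\val(\supp y)\ge|y|^2/y^TMy$, and $\val$ takes finitely many values. So there is a $B>0$ such that $\val(\supp y)\ge r$ for all $y\in\mathcal S$ with $|y|=B$.

The set $\mathcal S$ is the union of the closed sets
\[\mathcal S_1=\{y\in\mathcal S:\val(\supp y)<r\},\qquad\mathcal S_2=\{y\in\mathcal S:\val(T(y))\ge r\}.\]
We claim that they meet. If not, take a continuous function $g$ equal to $1$ on $\mathcal S_1$ and to $-1$ on $\mathcal S_2$. Consider pairs $(s,p)$, where $s\in[0,B]$ and $p$ is a probability distribution on $V$. Map $(s,p)$ to the set of all $(s',p')$ such that $s'$ is the point of $[0,B]$ nearest to $s+g(sp)$ and $\supp p'\subseteq T(sp)$. Kakutani's theorem gives a fixed point, and there $y=sp\in\mathcal S$. If $g(y)=1$ then $s=B$, so $y\notin\mathcal S_1$. If $g(y)=-1$ then $s=0$, so $y\in\mathcal S_1$. Both are contradictions.

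Fix $y\in\mathcal S_1\cap\mathcal S_2$. Adding vertices one at a time, we find $X$ and $v$ with $\supp y\subseteq X\subset X\cup\{v\}\subseteq T(y)$ and $\val(X)<r\le\val(X\cup\{v\})$. Suppose that a mixture $w$ of profiles of $r$-walks in $G[X\cup\{v\}]$ dominates $X$. Then $h\cdot w=y^TMw\ge|y|\ge h\cdot x_0$ by~\eqref{hx}. Since $|w|=|x_0|$, this contradicts the choice of $h_0$. Hence
\begin{equation}\label{nodom}
\text{no weighting that is $r$-good in $G[X\cup\{v\}]$ dominates $X$.}
\end{equation}

The weightings $w$ of $X\cup\{v\}$ with $Q(w)\ge r$ form a nonempty compact set on which $w(v)>0$. Let $\rho\ge0$ be the maximum of $(Q(w)-r)/w(v)^2$ on this set, and obtain $M'$ from $M$ by adding $\rho$ to $M(v,v)$. Then the maximum of $2|w|-w^TM'w$ over the weightings of $X\cup\{v\}$ equals $r$. Let $x$ be a maximiser with minimal support. Then $M'x\ge1$ on $X\cup\{v\}$, with equality on $\supp x$, and so $|x|=r$. Moreover $M'$ is positive definite on $\supp x$. Otherwise we could move in a direction $z\ne0$ with $z^TM'z\le0$ until a coordinate vanishes.

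So $x$ is feasible and dominates $X$. By~\eqref{nodom} and the minimality of $G$, we have $\supp x=V$. This gives (R1)--(R3). Finally, (R4) follows from (R3) and minimality.
\end{proof}

\section{The structure of frames}\label{frames}
A \emph{frame} is a weighting $w$ such that $M$ is positive definite on $\supp w$ and $Mw=1$ on $\supp w$. Its support contains no empty pair. Its \emph{components} are those of the light graph on $\supp w$, so they are pairwise fully joined. A \emph{singleton} is a component with one vertex, and it has weight $1$.

When a component is the line graph of a graph $\Gamma$, we regard its vertices as the edges of $\Gamma$. The \emph{load} of a vertex of $\Gamma$ is the total weight of the edges at it.

\begin{lemma}\label{class}
Every component $K$ of a frame $w$, other than a singleton, is of one of the following kinds.
\begin{itemize}
\item[(i)] An odd cycle of length at least five, with all weights $1/2$.
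\item[(ii)] The line graph of a tree whose colour classes consist of $a$ \emph{hubs} and $b>a$ \emph{sites}. Each hub has load $\alpha=2b/(a+b)$, each site has load $\beta=2a/(a+b)$, and $w(K)=2ab/(a+b)$.
\end{itemize}
\end{lemma}
\begin{proof}
On $K$, the matrix $2M$ is the Gram matrix of a basis of an irreducible integral lattice, and the basis vectors have squared length $2$. Such a lattice is $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, with determinant $n+1$, $4$, $3$, $2$ or $1$ respectively (see~\cite[Chapter 4]{cs}). The entries of $w_K=2(2M)^{-1}\one$ lie in $(0,1)$ and are multiples of $2/\det(2M)$. So the determinant is not $1$ or $2$. If it is $3$, all weights are $2/3$ and $K$ is a single pair. If it is $4$, all weights are $1/2$ and $K$ is a cycle, which is odd by positive definiteness. A pair and a triangle are line graphs of stars.

Otherwise the lattice is $A_n$, and the basis vectors $e_i-e_j$ form an oriented tree. Their inner products are nonnegative, so every vertex of the tree is a source or a sink. Hence $K$ is the line graph of this tree.

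For a line graph, $Mw=1$ says that the loads at the ends of each edge add up to $2$. So the load is constant on each colour class, and counting the total weight gives its values. If $a=b$ then a pendant edge has weight $1$, which is impossible.
\end{proof}

Define the \emph{capacity} $c(K)$ to be $1$ for a singleton, $(|K|+1)/2$ in case (i), and $\min\{2a,b\}$ in case (ii). The \emph{deficit} of $K$ is $D(K)=c(K)-w(K)$. It is positive unless $K$ is a singleton. Let $c(w)$ be the sum of the capacities. The components other than singletons fall into three classes.
\begin{itemize}
\item $K$ is \emph{critical} if it is as in (i), or if $b=a+1$. Then $D(K)=1/2$ or $D(K)=(a+1)/(2a+1)$ respectively.
\item $K$ is \emph{thick} if $D(K)\ge1$. Then $|K|\ge c(K)\ge4$.
\item $K$ is \emph{wide} otherwise. If $a+2\le b\le2a$ then $D(K)=b(b-a)/(a+b)>1$. So a wide component has $b>2a$ and $D(K)=a\beta<1$.
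\end{itemize}
A \emph{clique} is a set in which all pairs are light. The wide components with $a=1$ are the cliques on at least three vertices. Those with $a\ge2$ have $b/a>2a-1$.

\begin{lemma}\label{trees}
\begin{itemize}
\item[(i)] If $K$ is thick, then $w_K=(w(K)/c(K))\,\mathbb E\one_B$ for a random set $B\subseteq K$ of size $c(K)$ that is a union of pairwise fully joined small blocks.
\item[(ii)] If $K$ is wide, then $w_K=\beta\,\mathbb E\one_B$ for a random union $B$ of $a$ pairwise fully joined cliques. Each of them has size $j\in\{\lfloor b/a\rfloor,\lceil b/a\rceil\}$, with $j\ge3$ and $4/3\le j\beta\le2$, and $|B|=b$. Also $\beta\le1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Recall that an edge weighting of a bipartite graph with values in $[0,1]$ is a mixture of subgraphs in which each degree is the load rounded up or down.

For (i), apply this to $w_K/\max\{\beta,\alpha/2\}$, noting that $\max\{\beta,\alpha/2\}=w(K)/c(K)$. Sites have load at most $1$ and hubs have load at most $2$, with equality throughout one of the two classes.

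For (ii), apply it to $w_K/\beta$. Since $\beta=2/(1+b/a)$ we have $j\beta\le2$, and $j\beta>2j/(j+2)\ge4/3$ when $j\ge4$. The value $j=3$ occurs only for $(a,b)=(1,3)$ and $(2,7)$, where $j\beta$ is $3/2$ and $4/3$.
\end{proof}

Now let $K$ be critical, and let $\Gamma$ be the tree or cycle whose line graph is $K$. If $\Gamma$ is a cycle, we regard each of its vertices as both a hub and a site, and put $\alpha=\beta=1$. In either case every hub has degree $2$.

For a hub $z$, let $H_z$ consist of the two edges at $z$ together with the perfect matching of $\Gamma-z-N_\Gamma(z)$. In a tree, this matching takes at each other hub the edge that leads away from $z$. So $H_z$ is a union of fully joined blocks, namely one light pair and some single vertices, and $|H_z|=c(K)$.

Choose a hub $z$ uniformly, and then one of its two neighbours $s$ uniformly. If $s$ is not a leaf, choose uniformly an edge $e\ne sz$ at $s$, and call it the \emph{option}. The edge of $H_z$ at the other end of $e$ is the \emph{partner}. The pair, the option and the partner form a path on four vertices in the light graph. This big block is fully joined to the rest of $H_z$.

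\begin{lemma}\label{crit}
Let $K$ be critical, and choose $z$, the option and the partner as above.
\begin{itemize}
\item[(i)] $\mathbb P(g\in H_z)=(1+1/|K|)w(g)$ for every $g\in K$.
\item[(ii)] If there is an option $e$, add it to $H_z$ with probability $\beta-w(e)$. Give weight $2/3$ to the vertices of the resulting pair or big block, and weight $1$ to the rest of $H_z$. The total weight is $c(K)-2/3$ or $c(K)-1/3$ respectively, and the expected weighting is $w_K$.
\item[(iii)] Let $3/4\le\lambda<1$. Give weight $\lambda$ to the pair and the partner, weight $3(1-\lambda)$ to the option, and weight $1$ to the rest of $H_z$. The expected weighting is at least $w_K$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $n=|K|$. For a cycle, (i) holds by symmetry. For a tree, both sides of (i) give load $1$ to each site and load $1+1/a$ to each hub, and the loads on a tree determine the weights.

Let $\bar g$ be the other edge at the hub of $g$; for a cycle, let it be either neighbouring edge. Then $w(g)+w(\bar g)=\alpha=2-\beta$. The edge $g$ lies in the pair with probability $2/n$. It is the option with probability $1/n$, unless it is pendant, in which case $w(g)=\beta$ and it is never the option. It is the partner with the same probability with which $\bar g$ is the option. So its expected weight in (ii) is
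\[\Big(1+\frac1n\Big)w(g)-\frac2{3n}+\frac{2(\beta-w(g))}{3n}-\frac{\beta-w(\bar g)}{3n}=w(g).\]
In (iii), the expected weight of $g$ is at least $w(g)+\big(w(g)-3(1-\lambda)\big)/n$, plus $3(1-\lambda)/n$ if $g$ is not pendant. This suffices, because pendant edges have weight $\beta\ge4/5$ when $a\ge2$. When $a=1$, both edges receive weight $\lambda>2/3$.
\end{proof}

\section{The non-extremal case}\label{nonex}
All walks in this section stay inside the support of the weighting under consideration.

\begin{lemma}\label{thirds}
Let $w$ be a frame with no thick component, and let $q\in\mathbb N$.
\begin{itemize}
\item[(i)] If $|w|\le q$ and $c(w)\ge q+1$, then $w$ is $q$-good.
\item[(ii)] If $u$ is fully joined to $\supp w$, $|w|+2/3\le q$ and $c(w)\ge q$, then $w+\frac23\one_u$ is $q$-good.
\end{itemize}
\end{lemma}
\begin{proof}
In (ii), regard $u$ as a further component of capacity $1$. We repeatedly write our weighting as a mixture and pass to one of its terms.

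By Lemma~\ref{trees}(ii), and by choosing a random triple in each clique, we may replace each wide component by $a$ triangles without changing its total weight. Each triangle is uniformly weighted, has total weight in $[4/3,2]$, and accounts for $2$ in the capacity. By rescaling, it is a mixture of at most two weightings whose totals are consecutive multiples of $1/3$. By Lemma~\ref{crit}(ii), the same is true of each critical component.

Make all these choices jointly, in such a way that the number of heavier choices never exceeds its expectation rounded up. The total weight then stays at most $q$. Replace each triangle of weight $4/3$ by a random pair with weights $2/3$. A cyclic triangle is a $2$-walk. So by Lemma~\ref{subst} we may replace each remaining cyclic triangle by two vertices that are fully joined to everything. Their weights are $1,2/3$ or $1,1$.

Let $S$ be the set of vertices of weight $1$, let $U$ be the rest of the support, and put $j=q-|S|$. Then $U$ is a union of pairwise fully joined blocks, and its total weight is at most $j$. All weights in $U$ are $2/3$, except on transitive triangles of total weight $5/3$. Also $|S|+|U|$ equals the total capacity plus the number of big blocks. So $U$ is $j$-admissible. By the join rule, it suffices to show that the weighting of $U$ is $j$-good.

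If $|U|\le3j/2$, this follows from Lemma~\ref{blocks}. Otherwise choose $p:U\to[0,1]$ with $|p|=3j/2$ that is at least $3/2$ times the weighting. Choose a random set $B\subseteq U$ with marginals $p$ and size $\lfloor3j/2\rfloor$ or $\lceil3j/2\rceil$. By Lemma~\ref{blocks} we only need $B$ to be $j$-admissible, which is automatic if $j\ge4$.

So let $j\le3$. As $|U|>3j/2$, the set $U$ contains a triangle of weight $5/3$. Since $|U|\ge j+2$ and the total weight is at most $j$, we have $j=3$, and $U$ consists of this triangle and two more vertices. Both of these always lie in $B$. So $B$ contains the whole triangle only if $|B|=5$, as required.
\end{proof}

\begin{lemma}\label{round}
Let $q\in\mathbb N$, and let $w$ be a frame whose support has fewer than $|G|$ vertices. If $|w|\le q$ and $c(w)\ge q+1$, then $w$ is $q$-good.
\end{lemma}
\begin{proof}
We use induction on the number of components. By Lemma~\ref{thirds} we may assume that there is a thick component. Let $T$ be one of largest capacity, and put $j=c(T)-1\ge3$ and $w^\circ=w-w_T$. By Lemmas~\ref{trees}(i) and~\ref{blocks}, $w_T$ is $w(T)/j\le1$ times a mixture of profiles of $j$-walks.

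Suppose that $q-|w^\circ|\le j$. Replace $T$ by $j$ vertices of weight $(q-|w^\circ|)/j$, fully joined to everything. The new weighting is feasible and has total weight $q$, so it is $q$-good by the minimality of $G$. Now apply Lemma~\ref{subst}.

So assume that $|w^\circ|<q-j$. If $c(w^\circ)\ge q-j+1$, we are done by induction and the join rule. The remaining case is $c(w^\circ)=q-j$, that is, $c(w)=q+1$.

Put $\lambda=j/(j+1)\ge3/4$. For each component $K\ne T$ we show that $w_K$ is at most a mixture of weightings $\one_{S_K}+\lambda\,\mathbb E\one_{B_K}$ of the following kind. The set $S_K$ is fixed, and each of its vertices is fully joined to the rest of the support. The set $B_K$ is a random union of pairwise fully joined blocks. Moreover
\begin{equation}\label{budget}
\lambda\,\mathbb E|B_K|\le c(K)-|S_K|\le|B_K|,
\end{equation}
and the second inequality is strict whenever $B_K$ contains a big block.
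\begin{itemize}
\item For a singleton, take $S_K=K$.
\item For thick $K$, use Lemma~\ref{trees}(i), noting that $w(K)/c(K)\le1-1/c(K)\le\lambda$.
\item For critical $K$, use Lemma~\ref{crit}(iii). The set $B_K$ contains the pair and the partner, and contains the option with probability $3(1-\lambda)/\lambda\le1$. If there is an option, then $\lambda\,\mathbb E|B_K|=3$.
\item For wide $K$, treat each clique from Lemma~\ref{trees}(ii) separately. In a triangle take a random pair, which gives weight $2\lambda/3\ge\beta$. In a larger clique first take four random vertices; it suffices to give them weight $1/2$ each. Two transitive triangles in them, together with the pair of vertices that are not common to both, cover each vertex twice. Mixing these three sets with a uniformly random pair, we can cover each vertex with probability $1/(2\lambda)\in[1/2,2/3]$.
\end{itemize}
Let $B_T$ be given by Lemma~\ref{trees}(i), so that $\lambda|B_T|=j$ and $w_T\le\lambda\,\mathbb E\one_{B_T}$. Put $B=\bigcup B_K$, $S=\bigcup S_K$ and $J=q-|S|$. By~\eqref{budget}, $B$ is always $J$-admissible and $\lambda\,\mathbb E|B|\le J$. So $\lambda\,\mathbb E\one_B$ is $J$-good by Lemma~\ref{blocks}, and the join rule completes the proof.
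\end{proof}

\section{The extremal cases and the proof of Theorem~\ref{weighted}}\label{ex}
Let $X,v,x$ be as in Lemma~\ref{red}, and let $w$ be the maximiser for $\val(X)$. It is a frame that dominates $X$. So by (R3) we reach a contradiction if we find an $r$-good weighting that is at least $w$. Write $f=Mw$ and $|w|=r-1+\varphi$, so that $\varphi<1$. Since $x^TMw=|w|$ by (R2),
\begin{equation}\label{ident}
\sum_{u\in V}x(u)\big(1-f(u)\big)=1-\varphi.
\end{equation}
The terms with $u\in X$ are nonpositive and $x(v)\le1$. Hence $0\le f(v)\le\varphi$. If $f(v)=\varphi$ then $x(v)=1$, so $v$ is fully joined to $X$ by (R2), and $\varphi=0$.

Suppose that $\varphi=0$. Then $w$ is $(r-1)$-good, by the join rule if all components are singletons and by Lemma~\ref{round} otherwise. So $w+\one_v$ is $r$-good, a contradiction. Thus $0\le f(v)<\varphi$. Also $c(w)\le r$ by Lemma~\ref{round}. Therefore
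\begin{equation}\label{deficit}
c(w)=r\qquad\text{and}\qquad\sum_KD(K)=1-\varphi<1.
\end{equation}
In particular no component is thick. Let $Y$ be the set of vertices that form a heavy pair with $v$, and let $N=\supp w\setminus Y$. Then $w(N)\le2f(v)<2\varphi$. Write $\val(Y)=r-1+\psi$.

\begin{claim}\label{free}
If $\psi\ge0$ and $(1+\psi)/(3-\psi)\ge\varphi$, then $Y=X$.
\end{claim}
\begin{proof}
Let $w_0$ be the maximiser for $\val(Y)$. The weighting $w_0+(1-\psi)\one_v$ is feasible and has total weight $r$. By (R4), it suffices to show that it dominates $X$.

Let $u\in X\setminus Y$, and suppose that $\theta=1-(Mw_0)(u)>0$. By (R1), $X$ has no empty pair. So the set $L$ of light neighbours of $u$ in $\supp w_0$ has weight $2(1-\theta)$. Add weight $\xi=2\theta/(1+\theta)$ to $u$, and multiply the weights on $L$ by $1-\xi/2$. Since $(w_0)_L^TM(w_0)_L\le w_0(L)$, this increases $Q$ by at least
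\[2\xi\theta-\xi^2\big(1-w_0(L)/4\big)=\frac{2\theta^2}{1+\theta}.\]
Hence
\[\frac{2\theta^2}{1+\theta}\le\varphi-\psi\le\frac{(1-\psi)^2}{3-\psi},\]
which gives $\theta\le(1-\psi)/2$. The weight on $v$ contributes at least this much at $u$.
\end{proof}

\subsection{The case $\varphi\le1/3$}
We first show that $\psi\ge0$. This is clear if $N$ is empty. Otherwise let $s=w(N)<2\varphi$, and let $t\le s$ be the largest weight in $N$. Deleting the weight on $N$ decreases $Q$ by $w_N^TMw_N\le(s^2+st)/2$. A vertex of weight $t$ has light neighbours of total weight $2-2t>s-t$, so one of them lies outside $N$. Adding weight $t/2$ to this neighbour regains at least $t^2/4$. The net loss is at most $3s^2/4\le3\varphi^2\le\varphi$, so $\psi\ge0$.

By Claim~\ref{free}, $Y=X$. Now $w+\frac23\one_v$ is $r$-good by Lemma~\ref{thirds}(ii), a contradiction.

\subsection{The remaining structures}
From now on $\varphi>1/3$, so the deficits add up to less than $2/3$. Call a wide component \emph{fine} if $\beta\le1/3$. Any other component that is not a singleton is a triangle, a clique on four vertices, or a critical component with at least four vertices. These have deficit at least $2/5$, so there is at most one of them.

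The cliques that Lemma~\ref{trees}(ii) gives for a fine component have size $j\ge5$. By Fact~\ref{tourn}, each of them has a random transitive triangle that contains each vertex with probability at least $3\beta/2$. Indeed, we can achieve probability $1/2$ if $j=5$, and $3/j$ if $j\ge6$. Hence:
\begin{itemize}
\item[(F)] On a fine component, $w$ is at most a mixture of weightings $\frac23\one_B$, where $B$ is a union of $a$ pairwise fully joined transitive triangles.
\end{itemize}

\noindent{\bf The fine components have at least two hubs in total.}
Apply (F) to them. If there is a critical component, apply Lemma~\ref{crit}(ii) to it. If there is a clique on three or four vertices, bound $w$ on it by a random triangle with weights $2/3$. Set aside the vertices of weight $1$, and a cyclic triangle if one occurs; these are $1$-walks and a $2$-walk. By~\eqref{deficit} we need the remaining set $U$ to carry a $j$-walk, where each pair and triangle contributes $2$ to $j$ and a path on four vertices contributes $3$. There are at least two big blocks, so $j+2\le|U|\le3j/2$. By Lemma~\ref{blocks} and the join rule, $w$ is $r$-good, a contradiction.

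\medskip
So there is at most one fine component, and it is a clique.

\medskip
\noindent{\bf There are a clique $K$ on four vertices and a fine clique $P$.}
It suffices to show that $w_{K\cup P}$ is $4$-good. Suppose that $K$ has a source or a sink. A random triple through that vertex is transitive and contains each vertex of $K$ with probability at least $2/3$. Together with a triangle from (F) it is $4$-admissible, and $(2/3)^2>2/5$.

Otherwise $K$ is the unique strong tournament on four vertices. Label its vertices so that $e\to a\to b\to d\to e$, $e\to b$ and $a\to d$. Put $p=|P|$. Since $2/5+2/(p+1)<2/3$, we have $p\ge7$. Let $j=2i+1$ be the largest odd integer with $2j\le p$. Then $j\ge3$ and $p\le4j$.

Choose $c\in\{a,b\}$ at random. Cut the closed walk $(eabd)^i\,ecd$ into the string $eab$ followed by $j-1$ strings of length two. Take a directed path through $2j$ random vertices of $P$, and insert its $j$ consecutive pairs after these $j$ strings. This gives a $4$-walk of period $4j+1$. Each vertex of $K$ gets expected weight at least $2j/(4j+1)>2/5$. Each vertex of $P$ gets expected weight $8j/((4j+1)p)\ge2/(p+1)$. This is again a contradiction.

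\medskip
Two cases are left, and we treat them in the next two subsections.

\subsection{A triangle or a critical component, and at most one fine clique}
Call the first component $K$, and call the clique $P$ if it exists. Put $\eta=2/(|P|+1)$, or $\eta=0$ if there is no $P$. Then $\varphi=1-D(K)-\eta\le1/2-\eta$.

\begin{claim}
$Y=X$.
\end{claim}
\begin{proof}
Since $w(N)<2\varphi\le1$, no singleton lies in $N$. We next show that $\val(K\setminus N)\ge c(K)-2/3$. If $K$ is a triangle or an odd cycle, then $|K\cap N|\le1$ and this is clear. Otherwise $w(N)<2(1-D(K))=|K|/(|K|+1)$. So by Lemma~\ref{crit}(i) some $H_z$ avoids $N$, and $\val(H_z)=c(K)-2/3$.

Let $\tau=(Mw_P)(v)<\varphi$. Then $|P\cap N|\le\tau(|P|+1)$. A clique on $p$ vertices has value $2-2/(p+1)$, so $\val(P\setminus N)\ge2-\eta/(1-\tau)$ if $P$ exists. Since $\val$ is additive over fully joined sets, $\psi\ge1/3-\eta/(1-\tau)$.

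Suppose that $\tau\le7/16$. By convexity,
\[\frac{1+\psi}{3-\psi}\ge\frac12+\frac9{16}\Big(\psi-\frac13\Big)\ge\frac12-\eta\ge\varphi.\]
As $\varphi>1/3$, this also gives $\psi>0$.

Suppose that $\tau>7/16$. Then $\eta<1/16$ and $w(K\cap N)\le2(f(v)-\tau)<1/8$. Deleting $N$ loses at most $1/64$ of the value of $K$ and at most $\eta$ of the value of $P$. So $\psi>7/16-5/64>1/3$. In both cases Claim~\ref{free} applies.
\end{proof}

So $v$ is fully joined to $X$. Together with any clique on $p$ vertices it spans a directed cycle, which is a $2$-walk giving weight $2/(p+1)$ to each vertex. This shows that $w$ is $r$-good if $K$ is a triangle and there is no $P$. It also does so if $P$ exists and $K$ is a cyclic triangle.

In the other cases where $P$ exists, take a triangle of $P$ from (F). If $K$ is a transitive triangle, the two triangles form a $4$-admissible set. If $K$ is critical, apply Lemma~\ref{crit}(ii). The triangle and a path on four vertices form a $5$-admissible set, while the triangle, a pair and $v$ form a $4$-admissible set. All resulting weights are at least $2/3$, so $w$ is $r$-good.

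It remains to treat a critical $K$ when there is no $P$. Applying (R4) to $w+(1-\varphi)\one_v$ shows that $X=\supp w$. By the join rule, the next lemma contradicts (R3).

\begin{lemma}\label{sweep}
Let $K$ be a critical component with $|K|\ge4$, and let $v$ be fully joined to $K$. Then some mixture of profiles of $c(K)$-walks in $K\cup\{v\}$ dominates $K$.
\end{lemma}
\begin{proof}
Let $K$ be the line graph of $\Gamma$. Let $s$ be a site of degree $m\ge2$ with neighbours $z_1,\dots,z_m$. Write $c_i=sz_i$, and let $p_i=z_is_i$ be the other edge at $z_i$. The $c_i$ form a clique. The only other light pairs among these $2m$ vertices of $K$ are the $\{c_i,p_i\}$.

Choose the labels so that $c_i\to p_i$ for $i\le l$ and $p_i\to c_i$ for $i>l$, and so that $c_1\dots c_l$ and $c_{l+1}\dots c_m$ are directed paths. Cut the word $(p_m\dots p_1)^m$ into $m+1$ strings. All have length $m-1$, except for the $(l+1)$th, which has length $m$. Insert $c_i$ after the $i$th string and $v$ after the last, and repeat periodically.

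We check that this is an $(m+1)$-walk. Two occurrences of the same $p_i$ are at least $m+1$ places apart. For $i\le l$, the term $c_i$ is directly followed by $p_i$, and the previous $p_i$ is $m+1$ places before it. For $i>l$, the term $c_i$ directly follows $p_i$, and the next $p_i$ is $m+1$ places after it. Finally, two of the $c_i$ are within $m$ places only if they are consecutive on one of the two directed paths.

Add, by the join rule, the perfect matching of the remaining vertices of $\Gamma$. We obtain a $c(K)$-walk. Write $w_s$ for its profile, and put $L=m^2+m+1$. Under $w_s$, the vertices $s,s_1,\dots,s_m$ have load $1-1/L$, the hubs $z_i$ have load $1+m/L$, and all other vertices of $\Gamma$ have load $1$.

By the minimax theorem it suffices to find, for each weighting $y$ of $K$, a site $s$ with $y^TMw_s\ge|y|$. Write $y[z]$ for the load of $z$ under $y$. Since $M(e,e')=|e\cap e'|/2$ for edges $e,e'$ of $\Gamma$, the required inequality is
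\begin{equation}\label{site}
m\sum_{i=1}^my[z_i]\ge y[s]+\sum_{i=1}^my[s_i].
\end{equation}
If $\Gamma$ is a cycle, summing over $s$ shows that~\eqref{site} holds for some $s$.

Let $\Gamma$ be a tree, and suppose that~\eqref{site} always fails. We claim that for every hub $z$ with neighbours $s,s'$,
\begin{equation}\label{ind}
y[s]-y(sz)\le y[s']-y(s'z),
\end{equation}
with strict inequality if $s$ is not a leaf. Use induction on the size of the component of $\Gamma-z$ that contains $s$. If $s$ is a leaf, the left side is zero. Otherwise let $z=z_1$. By induction, $y[s_i]\le y[s]-y(c_i)+y(p_i)$ for $i\ge2$. So the failure of~\eqref{site} gives
\[m\,y[s]+m\sum_{i\ge1}y(p_i)<m\,y[s]+y[s_1]-\big(y[s]-y(c_1)\big)+\sum_{i\ge2}y(p_i).\]
This implies~\eqref{ind} with strict inequality. Since $|K|\ge4$, some hub has a neighbour that is not a leaf. Applying~\eqref{ind} to this hub in both directions gives a contradiction.
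\end{proof}

\subsection{A single clique on at least four vertices}
Now $\supp w=Z\cup P$, where $Z$ consists of $r-2$ singletons and $P$ is a clique on $p\ge4$ vertices. The weights on $P$ equal $\eta=2/(p+1)=1-\varphi$.

Let $O=V\setminus(Z\cup P)$. For $u\in O$, put
\[z(u)=2\sum_{z\in Z}M(u,z),\qquad j(u)=2\sum_{c\in P}M(u,c).\]
Then $f(u)=z(u)/2+j(u)/(p+1)$. As $f(v)<1$, we have $z(v)\le1$. For $u\in O\cap X$ these two quantities count light neighbours, and $f(u)\ge1$ gives $z(u)\ge1$.

Suppose that $u\in O\cap X$ has $z(u)=1$, so that $j=j(u)\ge(p+1)/2$. By (R1), the Schur complement of $Z\cup P$ at $u$ is positive. It equals $\frac34-\frac{j(p+1-j)}{2(p+1)}$. Hence $p+1-j<3$, that is,
\begin{equation}\label{odd}
j(u)\ge p-1\qquad\text{for all $u\in O\cap X$ with $z(u)=1$.}
\end{equation}
It follows that the set of vertices in $O\cap X$ with $f(u)=1$ is
\[U=\{u\in O\cap X:z(u)=2,\ j(u)=0\}.\]

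\noindent{\bf Case 1: $U\ne\emptyset$.}
Call a transitive subtournament of $P$ of odd order at least three a \emph{run}. We claim that $\one_P$ is a nonnegative combination of indicators of directed cycles and runs, in which the coefficients of the runs add up to some $\kappa\le4/3$.

Let $S$ be the union of the trivial strong components of $P$. The other strong components have Hamilton cycles. If $S$ is empty or is a run, we are done. If $|S|\ge4$ is even, use its subsets of size $|S|-1$, each with coefficient $1/(|S|-1)$. If $|S|\in\{1,2\}$, extend $S$ to a run by $3-|S|$ random vertices of a nontrivial strong component, and decrease the coefficient of its Hamilton cycle accordingly. This proves the claim.

Let $u\in U$ have light neighbours $z,z'\in Z$, and let $c_1\dots c_{2i+1}$ be a run in its transitive order. Consider the periodic sequence
\[\sigma\ c_1c_2c_3\ zz'\ c_4c_5\ zz'\ \cdots\ zz'\ c_{2i}c_{2i+1},\]
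where $\sigma=zz'u$ if $z,z'\to u$, and $\sigma=zuz'$ if $z\to u\to z'$. In both cases this is a $4$-walk. If $u\to z,z'$, use the mirror image of the first construction. The profile gives weight $2/(2i+1)$ to $u$ and to each vertex of the run, and weight $1-1/(2i+1)$ to $z$ and $z'$. A directed cycle in $P$ also gives a $4$-walk, by joining it with $z$ and $z'$.

Mix these walks according to the claim, and join them with the rest of $Z$. Writing $\tilde u=\one_u-\frac12(\one_z+\one_{z'})$, we see that $\one_Z+\frac2p\one_P+\frac{2\kappa}p\tilde u$ is $r$-good. Let $g$ minimise $g^TMg$ over the convex hull of $\{\tilde u:u\in U\}$. Then
\[w'=\one_Z+\frac2p\one_P+\frac{2\kappa}pg\]
is $r$-good. We show that $w'$ dominates $X$.

Each $M\tilde u$ vanishes on $Z\cup P$, so $w'$ dominates $Z\cup P$. For $u\in U$ it follows that $(Mg)(u)=\tilde u^TMg\ge g^TMg\ge0$, so $w'$ dominates $U$.

Let $u'$ be any other vertex of $X$. By~\eqref{odd} and the definition of $U$, we have $z(u')/2+j(u')/p\ge1+1/p$. The light graph on $X$ has no induced $4$-cycle, by (R1). So if $u'$ is a light neighbour of both $z$ and $z'$, then it is also a light neighbour of $u$. Hence $(M\tilde u)(u')\ge-1/4$ for all $u\in U$, and
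\[(Mw')(u')\ge1+\frac1p-\frac{\kappa}{2p}\ge1.\]
This contradicts (R3).

\medskip
\noindent{\bf Case 2: $U=\emptyset$.}
Solve the equations $(Mx)(c)=1$, $c\in P$, for the weights on $P$, and substitute for $\eta$ from~\eqref{ident}. This gives
\begin{equation}\label{pos}
0<x(c)=\eta-\sum_{u\in O}x(u)\Big(2M(u,c)-\frac{j(u)}{p+1}\Big)=\sum_{u\in O}x(u)\Big(1-\frac{z(u)}2-2M(u,c)\Big).
\end{equation}
Suppose that $N$ contains two vertices of $P$, and add~\eqref{pos} for the two of them. By~\eqref{odd}, no vertex of $O$ contributes a positive amount, which is impossible. So $P_0=P\setminus N$ has size $p_0\ge p-1\ge3$.

Suppose that $z(v)=0$. Join $Z$ with a directed cycle through $P_0\cup\{v\}$, whose vertices get weight $2/(p_0+1)$. This $r$-walk dominates $Z\cup P$ and every $u$ with $z(u)\ge2$. If $u\in O\cap X$ has $z(u)=1$, then by~\eqref{odd} it receives at least $1/2+(p_0-1)/(p_0+1)\ge1$. This contradicts (R3).

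So $z(v)=1$. Let $z$ be the light neighbour of $v$ in $Z$. Suppose that there is a vertex $c\in P\cap N$. Then~\eqref{pos} shows that the vertices $u\in O\cap X$ with $z(u)=1$ have total $x$-weight more than $x(v)$. By~\eqref{ident} and~\eqref{odd},
\[\eta\le x(v)\Big(\frac12-\frac1{p+1}\Big)-x(v)\Big(\frac{p-1}{p+1}-\frac12\Big)=\frac{x(v)\eta}2,\]
which is impossible. So $v$ is fully joined to $P$.

Put $i=\lfloor p/2\rfloor$, so that $3i\ge p$. Take a directed path $c_1\dots c_{2i}$ through $2i$ random vertices of $P$. Let $\sigma$ be $zv$ or $vz$, whichever is an edge. Then
\[\sigma\ c_1c_2\ z\ c_3c_4\ z\ \cdots\ z\ c_{2i-1}c_{2i}\]
is a $3$-walk of period $3i+1$. Join it with $Z\setminus\{z\}$, and let $w'$ be the expected profile. Each vertex of $P$ has weight $6i/((3i+1)p)\ge\eta$. Also $w'(z)=1-1/(3i+1)$ and $w'(v)=3/(3i+1)$. So $w'$ dominates $Z\cup P$. For $u\in O\cap X$, the number $f(u)-1$ is a positive multiple of $1/(2(p+1))$, because $U$ is empty. Hence
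\[(Mw')(u)\ge f(u)-\frac1{2(3i+1)}\ge1.\]
This contradicts (R3), and completes the proof of Theorem~\ref{weighted}.\qed

\section{Concluding remarks}
By Theorem~\ref{linked}, a positive answer to the following question would settle Question~\ref{ques} asymptotically.

\begin{ques}
Given $k$ and $\eta>0$, are there $L$ and $\mu>0$ such that every large digraph $G$ on $n$ vertices with $\delta^0(G)\ge(k/(k+1)+\eta)n$ is $(k,L,\mu)$-linked?
\end{ques}

Our proof of Theorem~\ref{weighted} depends on the symmetry of $M$, and so it sees only total degrees. The examples in~\cite{dhlmpt} show that a proof of linkedness must use in- and outdegrees separately.

If $\delta(G)\ge2kn/(k+1)$, then $G$ can be partitioned into $o(n)$ $k$-paths. To see this, add $o(n)$ vertices that are fully joined to everything, apply Theorem~\ref{main}, and cut the paths at the new vertices. It would be interesting to know whether a bounded number of paths suffices under this exact condition.

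\end{document}
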